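\documentclass[]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title[Decay rates in every characteristic]{Multivariate Igusa theory in every characteristic:\\
A criterion for decay and explicit rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a non-archimedean local field of any characteristic, with
valuation ring $R$, and let $f$ be an $r$-tuple of restricted power
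series over $K$. We prove that
\[
E_f(y)=\int_{R^n}\psi(y\cdot f(x))|dx|
\]
decays like a power of $|y|$ if and only if $f(R^n)$ generates an
open subgroup of $K^r$. No separability is assumed. We also give an
exponent, uniform in the direction of $y$, in terms of log canonical
thresholds. In characteristic $p$ these are the thresholds of the
series $u\cdot f(x)+z^p$. When they are not all equal to $1$, no
bound valid over all finite extensions of $K$ can improve our
exponent by more than a factor $p/(p-1)$. For curves we remove this
factor.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a non-archimedean local field with valuation ring $R$ and
residue characteristic $p$, and let $\psi$ be a nontrivial additive
character on $K$. To restricted power series $f=(f_1,\ldots,f_r)$
over $K$ in $n$ variables one attaches the integral
\[
E_f(y)=\int_{R^n}\psi(y\cdot f(x))|dx|,\qquad y\in K^r.
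\]
Our first result determines when it has power decay.

\begin{theorem}\label{thm:A}
The following are equivalent.
\begin{itemize}
\item[(a)] $E_f(y)\ll\min\{|y|^\alpha,1\}$ for some $\alpha<0$.
\item[(b)] The additive subgroup of $K^r$ generated by $f(R^n)$ is
open.
\end{itemize}
In particular, {\rm (a)} holds whenever $f(R^n)$ has nonempty
interior.
\end{theorem}

In characteristic zero, power decay is due to Igusa \cite{Igusa} for
one polynomial, to Lichtin \cite{Lichtin} for two, and to Cluckers
\cite[Theorem 1.1]{C04} for any $f$ whose image has nonempty
interior. Cluckers \cite{C11} later obtained the exponent $-1/m$ for
maps of finite type $m$, provided that the characteristic is zero or
larger than $m$. Thus Theorem \ref{thm:A} is new only in positive
characteristic. There, Glazer and Hendel have proved small ball
estimates \cite{GH} and applied them to pushforward measures
\cite[Appendix A]{AGKS}. Their estimates quickly give (a) when the
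differentials $df_j$ are linearly independent over $K$, but in
general the differentials do not decide the matter. Over
$\F_q((t))$, both $x^p$ and $\sum_{j=0}^{p-1}t^jx_j^p$ have
differential zero, and only the second satisfies (a).

\subsection{}
The exponent in \cite{C04} is not explicit, and it is proposed there
to look for one in the singularities of the family $\sum u_jf_j$. For
$u\in K^r\setminus\{0\}$ and $a\in R^n$ put
$f_{u,a}(x)=u\cdot(f(a+x)-f(a))$. Writing $\lct$ for the log
canonical threshold at the origin and $z$ for a new variable, define
\[
\begin{array}{lll}
\sigma(f)=\inf_{u,a}\lct(f_{u,a}),&\kappa=1,
 &\mbox{if }\operatorname{char}K=0,\\[3pt]
\sigma(f)=\inf_{u,a}\lct(f_{u,a}+z^p)-1/p,\quad&\kappa=1-1/p,\quad
 &\mbox{if }\operatorname{char}K=p.
\end{array}
\]
One has $0\leq\sigma(f)\leq\kappa$.

\begin{theorem}\label{thm:B}
{\rm (i)} For every $\eps>0$ one has
$E_f(y)\ll|y|^{\eps-\kappa\sigma(f)}$ for $|y|\geq1$.

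{\rm (ii)} If $\sigma(f)<\sigma'<\kappa$, then the estimate
$E_f(y)\ll|y|^{-\sigma'}$ fails when $K$ is replaced by a suitable
finite extension.
\end{theorem}

In characteristic zero, (i) is the bound suggested by Igusa's theorem
and by the semicontinuity theorem of Demailly and Koll\'ar \cite{DK}.
Our main concern is characteristic $p$, where we know of no earlier
bound of this kind for general $f$ and small $p$, even for $r=1$. The
term $z^p$ cannot be omitted. For $f=x^p+x^m$ with $m>p$ prime to
$p$, one has $\lct(f)=1/p$ but $\sigma(f)=1/m$.

In characteristic $p$ the two halves of Theorem \ref{thm:B} differ by
the factor $1-1/p$, and we have not been able to close this gap in
general. The next result closes it for $n=1$. Up to $\eps$, it gives
the exponent of \cite{C11} with no condition on $p$.

\begin{theorem}\label{thm:C}
Let $K$ have characteristic $p$. Suppose that each $\nabla f_{u,a}$
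has a nonzero term of degree $<m$. Then, for every $\eps>0$, one has
$E_f(y)\ll|y|^{\eps-1/m}$ for $|y|\geq1$.
\end{theorem}

\subsection{}
We use neither resolution of singularities nor cell decomposition.
In section \ref{sec:box} we partition almost all of $R^n$ into
$\ll|y|^\eps$ polynomial images of $R^n$, on each of which the
gradient of the phase is nearly constant. Pieces with a large
gradient contribute nothing to $E_f(y)$. The others have small volume
by an argument with jet schemes, given in section \ref{sec:vol}. This
strategy is akin to the stationary set method \cite{BGZZ} for real
integrals. Theorems \ref{thm:A} and \ref{thm:B} are proved in section
\ref{sec:decay}, where we also answer the question of
\cite[\S5.1]{C04}. Theorem \ref{thm:C} is proved in the last section.

\subsection{Notation and terminology}
Let $\pi$ be a uniformizer, $q$ the cardinality of the residue field,
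and $|\cdot|$ the norm with $|\pi|=1/q$, extended to an algebraic
closure $\bar K$. Tuples carry the maximum norm, and $\vol(R^n)=1$.
Since a change of $\psi$ only rescales $y$, we take $\psi$ trivial on
$R$ but not on $\pi^{-1}R$. In characteristic $p$ we write
$K=\F_q((t))$ and $\pi=t$, and we take
$\psi(\sum a_jt^j)=\exp(2\pi i\operatorname{Tr}_{\F_q/\F_p}(a_{-1})/p)$,
where $2\pi i$ has its usual meaning.

For a restricted power series $h$, or a tuple of them, $\|h\|$ is the
largest norm of a coefficient. We say that $h\neq0$ has \emph{leading
degree} $\leq d$ if all coefficients of norm $\|h\|$ occur in degree
$\leq d$. We call $h$ \emph{steady} if $h=0$ or $\|h-h(0)\|<|h(0)|$;
then $|h(x)|=\|h\|$ on $R^n$. These notions are invariant under
translation by $R^n$. Products and quotients of nonzero steady series
are steady.

We need the small ball estimate of \cite{GH} in a uniform form.

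\begin{lemma}\label{lem:small}
If $h$ has leading degree $\leq d$, and $e=(d+1)^n$, then
\[
\vol\{x\in R^n\mid |h(x)|\leq\tau\|h\|\}\leq e\tau^{1/e}
\quad\mbox{for all }\tau>0.
\]
\end{lemma}
\begin{proof}
Assume that $\|h\|=1$ and $\tau<1$. The substitution
$x_i\mapsto x_i+x_n^{(d+1)^i}$, $i<n$, preserves the measure. It
makes $h\bmod\pi$ a constant multiple of a monic polynomial in $x_n$
of degree $<e$. By Weierstrass preparation, $h$ is then a unit of
norm $1$ times a monic polynomial in $x_n$ of degree $<e$. Hence, for
fixed $x_1,\ldots,x_{n-1}$, the condition $|h|\leq\tau$ forces $x_n$
to lie within $\tau^{1/e}$ of one of fewer than $e$ roots.
\end{proof}

\section{Decomposition into boxes}\label{sec:box}

\begin{definition}
A \emph{box} of degree $\leq D$ is a set $B=\Phi(R^n)$, given with a
map $\Phi\in R[w_1,\ldots,w_n]^n$ of degree $\leq D$ which is
injective on $R^n$ and whose Jacobian determinant $\det\Phi'$ is
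nonzero and steady.
\end{definition}

A box is compact and open, $\vol(B)=|\det\Phi'(0)|$, and $\Phi$
carries the Haar measure of $R^n$ to the normalized Haar measure of
$B$.

\begin{proposition}\label{prop:box}
Given $n,d$ and $\eps>0$, there are $C,D$ with the following
property. For each $P\in K[x_1,\ldots,x_n]$ of degree $\leq d$ and
each $\delta\in(0,1)$, there are at most $C\delta^{-\eps}$ disjoint
boxes of degree $\leq D$ which cover $R^n$ up to a set of measure at
most $C\delta$, and for each of which $\nabla(P\circ\Phi)$ is steady.
\end{proposition}

The statement is in the spirit of Yomdin--Gromov parametrizations
\cite{CCL}. The proof applies a pigeonhole argument, familiar from
regularity lemmas, to lattices of logarithmic differentials. These
lattices are suggested by Temkin's K\"ahler seminorm \cite{Temkin}.

Call $g\in K[x]^n$ a \emph{frame} if $J_g=\det g'$ is not the zero
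polynomial. A frame defines commuting $K$-derivations
$\theta_i=g_i\,\partial/\partial g_i$ of $K(x)$. Near a point $a$ at
which $J_g$ and the $g_i$ do not vanish, it also defines coordinates
$w_i=g_i/g_i(a)-1$. We first control Taylor coefficients in these
coordinates by first derivatives of auxiliary functions.

\begin{lemma}\label{lem:taylor}
Let $g$ be a frame, $h\in K[x]$ nonzero, and $D\geq1$. There is a
finite set $S=S(g,h,D)\subset K(x)^\times$, whose size and degrees
are bounded in terms of $K,n,D,\deg g,\deg h$, with the following
property. Let $\Lambda\geq1$, and let $a\in K^n$ be a point at which
$J_g$, the $g_i$ and all $s\in S$ are defined and nonzero. Suppose
that $|\theta_is(a)|\leq\Lambda|s(a)|$ for all $i$ and all $s\in S$.
Then the expansion $h=\sum h_\gamma w^\gamma$ at $a$ satisfies
\[
|h_\gamma|\leq(c\Lambda^{np})^{|\gamma|}|h(a)|\quad\mbox{for }
|\gamma|\leq D,
\]
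where $c\geq1$ depends only on $K$.
\end{lemma}
\begin{proof}
In characteristic zero, let $S$ consist of the nonzero
$\theta^\gamma h$ with $|\gamma|\leq D$. Since
$h_\gamma=(\prod_i\binom{\theta_i}{\gamma_i}h)(a)$, we can take
$c=|p|^{-1}$.

In characteristic $p$, the elements $t,g_1,\ldots,g_n$ form a
$p$-basis of $K(x)$. So each $s\in K(x)$ is uniquely a sum
\[
s=\sum_{0\leq j,\beta_1,\ldots,\beta_n<p}t^jg^\beta s_{j,\beta}^p,
\qquad s_{j,\beta}\in K(x),
\]
and we call the $s_{j,\beta}$ its components. As $\theta_i$
multiplies each term by $\beta_i$,
\begin{equation}\label{eq:proj}
g^\beta\sum_jt^js_{j,\beta}^p
=\prod_i\bigl(1-(\theta_i-\beta_i)^{p-1}\bigr)s.
\end{equation}
Dividing by $g^\beta$ and making the denominator a $p$-th power, one
sees that the components have bounded degree. Let $S$ consist of the
nonzero $\theta^\beta s$, where $0\leq\beta_i<p$ and $s$ runs over
$h$ and its iterated components up to depth $D$.

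For such $s$, the right side of (\ref{eq:proj}) has norm at most
$\Lambda^{n(p-1)}|s(a)|$ at $a$. The nonzero terms on the left have
distinct valuations at $a$, so each of them obeys the same bound. By
induction, for $e\leq D$ we can write $h$ as a sum of terms
$t^jg^\beta s^{p^e}$ with $s\in S$, each of norm at most
$\Lambda^{n(p^e-1)}|h(a)|$ at $a$. In degrees $<p^e$, the expansion
of such a term is its value at $a$ times $(1+w)^\beta$. For
$\gamma\neq0$ it remains to choose $e$ with
$|\gamma|<p^e\leq p|\gamma|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:box}]
Fix $\eta>0$ with $n(2np+1)\eta<\eps$, and an integer
$\ell\geq2/\eta$. Implied constants depend only on $K,n,d,\eps$. For
a nonzero polynomial $h$ put $e(h)=(\deg h+1)^n$.

We define finite sets $G_0\subset\cdots\subset G_\ell$ of nonzero
polynomials, of bounded size and degrees. Put
$G_0=\{x_1,\ldots,x_n\}$. For a frame $g\in G_k^n$, let $H_g$ consist
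of $G_k$, of $J_g$, and of those polynomials $J_g\theta_iP$ which are
nonzero. Let $b_k$ be the maximum of $e(h)$ over all these sets, and
put $D_k=1+\lceil b_k/\eta\rceil$. Let $G_{k+1}$ consist of all the
$H_g$, together with the numerators and denominators of the elements
of $S(g,h,D_k)$ for $h\in H_g$. Put
\[
U_k=\{x\in R^n\mid |h(x)|\geq\delta^{e(h)}\|h\|
\mbox{ for all }h\in G_k\}.
\]
By Lemma \ref{lem:small}, $\vol(R^n\setminus U_\ell)\ll\delta$.

For a frame $g\in G_k^n$ put $\omega_g=|J_g/(g_1\cdots g_n)|$. By
B\'ezout's theorem, the fibers of $g$ on $\{J_g\neq0\}$ have bounded
cardinality. On $U_k$ each $|g_i|$ takes $\ll\log(q/\delta)$ values.
The change of variables formula therefore gives
\begin{equation}\label{eq:log}
\int_{U_k}\omega_g|dx|\ll\log^n(q/\delta).
\end{equation}

For $a\in U_\ell$, let $M_k(a)\subset K^n$ be the $R$-lattice spanned
by the vectors $\nabla h(a)/h(a)$ with $h\in G_k$. Its volume is the
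maximum of $\omega_g(a)$ over the frames $g\in G_k^n$, and a frame
attaining the maximum gives a basis. By (\ref{eq:log}), the set $U$
of $a\in U_\ell$ with $\vol M_\ell(a)\leq\delta^{-2}$ satisfies
$\vol(R^n\setminus U)\ll\delta$.

Let $a\in U$. Since $\vol M_0(a)\geq1$, there is $k<\ell$ with
$[M_{k+1}(a):M_k(a)]\leq\delta^{-\eta}$. Choose such a $k$, and a
frame $g\in G_k^n$ giving a basis of $M_k(a)$. The coordinates of
$\nabla h/h$ in this basis are the $\theta_ih/h$, so
\begin{equation}\label{eq:theta}
\Bigl|\frac{\theta_ih}{h}(a)\Bigr|\leq1\quad(h\in G_k),\qquad
\Bigl|\frac{\theta_ih}{h}(a)\Bigr|\leq\delta^{-\eta}\quad
(h\in G_{k+1}).
\end{equation}
Hence Lemma \ref{lem:taylor} applies to every $h\in H_g$ with
$\Lambda=\delta^{-\eta}$. Put $A=c\delta^{-np\eta}$, and fix,
independently of $a$, an element $\rho\in K$ of largest norm with
$|\rho|\leq A^{-2}\delta^\eta$. Let $\varphi(w)$ be the Taylor
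polynomial of degree $D_k$ of $(x_1,\ldots,x_n)$ at $a$ in the
coordinates $w$. Put $\Phi(w)=\varphi(\rho w)$ and $B_a=\Phi(R^n)$.

\medskip
\textbf{Claim 1.} \textit{The set $B_a$ is a box containing $a$, and
$\nabla(P\circ\Phi)$ is steady. Moreover, $B_a\subset U_k$ and
$\int_{B_a}\omega_g|dx|=|\rho|^n$.}
\medskip

Let $h\in H_g$, and consider the coefficient of $w^\gamma$ in
$(h\circ\Phi)/h(a)$. For $|\gamma|\leq D_k$ its norm is at most
$(A|\rho|)^{|\gamma|}$, by Lemma \ref{lem:taylor}. The coefficient of
$w^\gamma$ in $\varphi$ has norm at most $A^{|\gamma|}$, so that in
$h\circ\varphi$ has norm at most $\|h\|A^{|\gamma|}$. For
$|\gamma|>D_k$ this gives the bound
$\delta^{-b_k}(A|\rho|)^{|\gamma|}\leq(A|\rho|)^2$, because
$A|\rho|\leq\delta^\eta$. Thus all coefficients of degree $\geq2$
have norm at most $(A|\rho|)^2<|\rho|$, and $h\circ\Phi$ is steady.
In particular $\Phi\in R[w]^n$ and $B_a\subset U_k$.

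The linear coefficients are $\rho\,\theta_ih(a)/h(a)$. So
(\ref{eq:theta}) gives
\begin{equation}\label{eq:cell}
h\circ\Phi\in h(a)(1+\rho R[w])\quad\mbox{for }h\in G_k,
\end{equation}
and we can write $g_i\circ\Phi=g_i(a)(1+\rho\Psi_i)$ with
$\Psi_i\equiv w_i\bmod\pi$. The map $\Psi$ has an inverse given by
restricted power series over $R$. Hence $\Phi$ is injective on $R^n$.
The rest of the claim follows from the identities
\[
(J_g\circ\Phi)\det\Phi'=\rho^n\det\Psi'\prod_ig_i(a),\qquad
\nabla(P\circ\Phi)
=\rho\sum_i\bigl((\theta_iP)\circ\Phi\bigr)
\frac{\nabla\Psi_i}{1+\rho\Psi_i},
\]
since $J_g\circ\Phi$ and the $(\theta_iP)\circ\Phi$ are steady.

\medskip
\textbf{Claim 2.} \textit{Any two of the boxes $B_a$ are nested or
disjoint.}
\medskip

Let $B_a$ be as above, and let $B_{a_1}=\Phi_1(R^n)$ be built with an
index $k_1\geq k$. Suppose that $\Phi(v)=\Phi_1(v_1)$ with
$v,v_1\in R^n$. By (\ref{eq:cell}) for both boxes,
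$g_i\circ\Phi_1=g_i(a)(1+\rho\Xi_i)$ with $\Xi_i\in R[w]$, and
$\Xi(v_1)=\Psi(v)$. The maps $\Phi_1$ and
$\Phi\circ\Psi^{-1}\circ\Xi$ agree at $v_1$ and have the same
composition with $g$. Since $g$ is injective near $\Phi(v)$, they
agree near $v_1$, hence as power series. So $B_{a_1}\subset B_a$,
which proves the claim.

\medskip
The volumes of the $B_a$ are powers of $q$ not exceeding $1$, so each
$B_a$ lies in a maximal one. The maximal ones are disjoint and cover
$U$. By Claim 1 and (\ref{eq:log}), their number is
$\ll|\rho|^{-n}\log^n(q/\delta)\ll\delta^{-\eps}$.
\end{proof}

\section{Estimates for volumes of boxes}\label{sec:vol}
For $g\in\bar K[[x_1,\ldots,x_N]]$ with $g(0)=0$, the threshold
$\lct(g)$ is the infimum of $A_E/\ord_E(g)$. Here $E$ runs over the
prime divisors over $\A^N_{\bar K}$ with center the origin, and $A_E$
is the log discrepancy. For $M\geq1$ consider the affine space
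$J_M=(s\bar K[s]/s^M)^N$ and its subvariety
\[
Z_M(g)=\{x\in J_M\mid g(x)\equiv0\bmod s^M\}.
\]
Musta\c t\u a's formula \cite{Mus}, proved in all characteristics by
Zhu \cite[Theorem B]{Zhu}, states that the threshold of a closed
subscheme $Y\subset\A^N_{\bar K}$ is $\inf_M(N-\dim Y_{M-1}/M)$,
where $Y_{M-1}$ is the scheme of jets modulo $s^M$. Applying it to
the ideals $(g)+(x_1,\ldots,x_N)^k$ and taking the infimum over $k$
gives
\begin{equation}\label{eq:jets}
\lct(g)=\inf_{M\geq1}\bigl(N-\dim Z_M(g)/M\bigr).
\end{equation}

Let $g_{<d}$ be the part of $g$ of degree $<d$. Each component of
$Z_M(g_{<d})$ is stable under $x(s)\mapsto x(\tau s)$, so it contains
$0$. On the subspace $x\equiv0\bmod s^{\lceil M/d\rceil}$, which has
codimension at most $NM/d$ in $J_M$, the series $g$ and $g_{<d}$
agree. Hence $\dim Z_M(g)\geq\dim Z_M(g_{<d})-NM/d$, and
\begin{equation}\label{eq:trunc}
\lct(g_{<d})\geq\lct(g)-N/d.
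\end{equation}

The degeneration in the next proof follows the proof of
semicontinuity of thresholds in \cite{Mus}.

\begin{proposition}\label{prop:vol}
Let $\mathcal G$ be a compact set of polynomials of degree $\leq d$
in $K[x_1,\ldots,x_N]$ which vanish at $0$. Let $c>0$ be rational,
with $c\leq\lct(g)$ for all $g\in\mathcal G$. For each $D$ there are
$C,\eta>0$ such that
\[
|\det\Phi'(0)|\leq C\|h\circ\Phi\|^c
\]
whenever $h\in\bar K[x]$ has degree $\leq d$ and lies within $\eta$
of $\mathcal G$, and $\Phi\in\bar K[w_1,\ldots,w_N]^N$ has degree
$\leq D$ and $\|\Phi\|\leq\eta$.
\end{proposition}
\begin{proof}
By compactness we may assume that $\mathcal G=\{g\}$. Let
$\mathcal O$ be the local ring at $(g,0)$ of the affine space over
$\bar K$ of all pairs $(h,\Phi)$ of the given degrees. Put
$J=\det\Phi'(0)\in\mathcal O$, let $I\subset\mathcal O$ be the ideal
generated by the coefficients of $h\circ\Phi$, and write $c=a/b$. It
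suffices to show that $J^b$ is integral over $I^a$, because an
equation of integral dependence gives the inequality near $(g,0)$.

Integral dependence can be tested on the discrete valuation rings
dominating $\mathcal O$ \cite[Theorem 6.8.3]{HS}. After completing
and extending the residue field, we are given an algebraically closed
field $k\supset\bar K$ and a pair $(h,\Phi)$ over $k[[s]]$, with
$h=h(s;x)\equiv g$ and $\Phi\equiv0$ modulo $s$. We must show that
$h\circ\Phi\equiv0\bmod s^M$ implies $\ord_sJ\geq cM$.

Work over $k$. The map $\Phi$ induces a morphism
$(k[s]/s^M)^N\to J_M$. Its differential at $0$ is multiplication by
$\Phi'(0)$, which has rank at least $NM-\ord_sJ$. So the closure $Y$
of the image is irreducible, of dimension at least $NM-\ord_sJ$. Let
$\mathcal Y\subset J_M\times\A^1$ be the closure of
\[
\{(x(\tau s),\tau)\mid x\in Y,\ \tau\neq0\}.
\]
It is irreducible of dimension $\dim Y+1$ and contains $(0,0)$. Thus
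its fiber at $\tau=0$ has dimension $\dim Y$. The congruence
$h(\tau s;x)\equiv0\bmod s^M$ holds on $\mathcal Y$, so this fiber
lies in $Z_M(g)$. By (\ref{eq:jets}),
$\ord_sJ\geq NM-\dim Z_M(g)\geq cM$.
\end{proof}

\section{Inseparable phases}\label{sec:insep}
In this section $K=\F_q((t))$. We begin with the classical
Artin--Schreier reduction of a phase; see \cite{CGLLW} for its role
in equidistribution over function fields. The Cartier operator
$\cC(\sum a_jt^j)=\sum a_{pj+p-1}^{1/p}t^j$ is additive, preserves
$R$, and satisfies
\[
\psi(\cC a)=\psi(a),\qquad\cC(ab^p)=b\,\cC(a),\qquad
|\cC^ia|\leq q|a|^{1/p^i}.
\]
Given a restricted power series $F$, discard the constant term and
the terms with coefficient in $R$. Replace each remaining term
$ax^{p^i\gamma}$, where $\gamma\notin p\N^n$, by $\cC^i(a)x^\gamma$.
The resulting polynomial $F^\flat$ has no exponent in $p\N^n$, and
$\psi(F(x)-F(0))=\psi(F^\flat(x))$ on $R^n$. Moreover,
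\begin{equation}\label{eq:flat}
\|F^\flat\|=\|\nabla F^\flat\|,\qquad
\|\nabla F^\flat-\nabla F\|\leq q\max\{1,\|F\|\}^{1/p}.
\end{equation}

\begin{lemma}\label{lem:vanish}
If $\nabla F$ is steady and $\|\nabla F\|>q\max\{1,\|F\|\}^{1/p}$,
then $\int_{R^n}\psi(F)|dx|=0$.
\end{lemma}
\begin{proof}
By (\ref{eq:flat}), $\nabla F^\flat$ is steady of norm $>1$. Since
$F^\flat$ has no exponent in $p\N^n$, it equals $\lambda(L+\pi Q)$
with $|\lambda|>1$, $L$ a linear form of norm $1$, and $Q\in R[x]$.
By Hensel's lemma, $L+\pi Q$ carries the Haar measure of $R^n$ to
that of $R$.
\end{proof}

Sard's theorem fails over $K$, so an image of positive measure need
not contain a regular value. Proposition \ref{prop:open} will be our
substitute. By a \emph{chart} we mean a map $R^{n'}\to R^n$ given by
restricted power series over $R$.

\begin{lemma}\label{lem:zero}
The zero set in $R^n$ of a nonzero restricted power series $\Delta$
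is covered by the images of countably many charts $R^{n-1}\to R^n$.
\end{lemma}
\begin{proof}
Each restricted series is uniquely of the form
$h=\sum t^jx^\beta h_{j,\beta}^p$, with $0\leq j,\beta_i<p$ and with
restricted components $h_{j,\beta}$. Let $S$ be the smallest set
which contains $\Delta$ and is closed under taking partial
derivatives and components. It is countable. By the implicit function
theorem it suffices to find, for each zero $a$ of $\Delta$, some
$h\in S$ with $h(a)=0$ and $\nabla h(a)\neq0$.

If there is none, then $S_a=\{h\in S\mid h(a)=0\}$ is closed under
derivatives. Let $h\in S_a$. From $\partial^\beta h(a)=0$ we get
$\sum_jt^jh_{j,\beta}(a)^p=0$, by descending induction on $\beta$.
Hence all $h_{j,\beta}$ lie in $S_a$. So the least order of vanishing
$\mu\geq1$ at $a$ of an element of $S_a$ satisfies $\mu\geq p\mu$.
This is impossible, since $0\neq\Delta\in S_a$.
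\end{proof}

\begin{proposition}\label{prop:open}
Suppose that $f(R^n)$ has positive measure in $K^r$. Then there are
$a\in R^n$ and $N\geq1$ such that, for all large $j$, the group
$\Gamma_j$ generated by $f(a+t^jR^n)-f(a)$ contains $t^{Nj}R^r$.
\end{proposition}
\begin{proof}
Since $f$ is Lipschitz, the hypothesis forces $n\geq r$. We use
induction on $n-r$. Note that the conclusion for the composition of
$f$ with a chart implies the conclusion for $f$.

Let $k$ be the generic rank of the Jacobian matrix of $f$, and let
$\Delta$ be a nonzero $k\times k$ minor, with $\Delta=1$ if $k=0$. If
the image of $\{\Delta=0\}$ has positive measure, we conclude by
Lemma \ref{lem:zero} and induction. Otherwise, cover
$\{\Delta\neq0\}$ by countably many charts given by the inverse
function theorem, and choose one on which $f$ has an image of
positive measure. After an affine change of coordinates on $K^r$, we
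may thus assume that
\[
f(x',x'')=(x',g(x',x'')),\qquad x'\in R^k,\ x''\in R^{n-k}.
\]
If $k=r$ we are done, so let $k<r$. Since the rank is $k$, we have
$\partial g/\partial x''=0$.

By Fubini's theorem there is $a'\in R^k$ such that $g(a',R^{n-k})$
has positive measure in $K^{r-k}$. Write
$g(a',x'')=\sum_{i=0}^{p-1}t^ig_i(x'')^p$, coordinate by coordinate,
with tuples $g_i$ of restricted series. The map
$(z_i)_i\mapsto\sum t^iz_i^p$ is an isomorphism of topological groups
$K^{p(r-k)}\to K^{r-k}$, which sends $t^jR^{p(r-k)}$ onto
$t^{pj}R^{r-k}$. So the image of $(g_i)_i:R^{n-k}\to K^{p(r-k)}$ has
positive measure. As $(n-k)-p(r-k)<n-r$, induction provides $a''$ and
$N$ such that, for $a=(a',a'')$ and large $j$,
\[
\Gamma_j\supset\{0\}\times t^{Nj}R^{r-k}.
\]
For $v\in t^{(N+1)j}R^k$, the group $\Gamma_j$ also contains
$(v,g(a'+v,a'')-g(a))$, whose second entry lies in $t^{Nj}R^{r-k}$
when $j$ is large. Hence $\Gamma_j\supset t^{(N+1)j}R^r$.
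\end{proof}

\section{Decay rates of exponential sums}\label{sec:decay}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If (a) holds, then $E_f^k$ is integrable for large $k$. The $k$-fold
convolution of $f_*|dx|$ then has a continuous density, so the sum of
$k$ copies of $f(R^n)$ has an interior point. This gives (b).

Assume (b). By Baire's theorem, some map
$\tilde f=\pm f(x^{(1)})\pm\cdots\pm f(x^{(k)})$ on $R^{nk}$ has an
image with nonempty interior. Since $|E_{\tilde f}|=|E_f|^k$, we may
assume this of $f$ itself. In characteristic zero, (a) is then
\cite[Theorem 1.1]{C04}, which holds over finite extensions of
$\Q_p$.

Let $K=\F_q((t))$. Take $a,N$ as in Proposition \ref{prop:open}, and
translate so that $a=0$. Put $F=(y\cdot f)^\flat$ and $T=\|F\|$. If
$T\leq q^j$, then $F$ maps $t^jR^n$ into $R$, so the character
$v\mapsto\psi(y\cdot v)$ is trivial on $\Gamma_j$. For large $j$ this
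forces $|y|\leq q^{Nj}$. Hence
\begin{equation}\label{eq:T}
T\gg|y|^{1/N}\quad\mbox{for large }y.
\end{equation}

Next we bound the leading degree of $F$. Fix $e$ with $p^e>N$. Write
$f=\sum c_\beta x^\beta$ and, coordinate by coordinate,
$c_{p^i\gamma}=\sum_{0\leq b<p^i}t^bc_{\gamma,i,b}^{p^i}$. For
$\gamma\notin p\N^n$, the coefficient of $x^\gamma$ in $F$ is
\[
L_\gamma(Y)+O(|y|^{1/p^e}),\qquad
L_\gamma(Y)=\sum_{0\leq i<e}\ \sum_{0\leq b<p^i}
c_{\gamma,i,b}\cdot Y_{i,b},\qquad Y_{i,b}=\cC^i(t^by),
\]
uniformly in $\gamma$. By (\ref{eq:T}), the error has norm $<T$ for
large $y$, and then $|L_\gamma(Y)|\leq T$ for all $\gamma$. The
linear forms $L_\gamma$ do not depend on $y$, they span a
finite-dimensional space, and they tend to $0$ as
$|\gamma|\to\infty$. Choose a basis among them. There is $d$ such
that each $L_\gamma$ with $|\gamma|>d$ has coordinates in $tR$ in
this basis, so that $|L_\gamma(Y)|<T$. Thus $F$ has leading degree
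$\leq d$ for all large $y$. By (\ref{eq:flat}), some partial
derivative $h$ of $F$ has norm $T$, and it too has leading degree
$\leq d$.

Let $j$ be minimal with $q^{2j}\geq T$. For $x,w\in R^n$ one has
\[
F(x+t^jw)\equiv F(x)+t^j\nabla F(x)\cdot w\bmod R.
\]
Averaging over $w$ gives
$|E_f(y)|\leq\vol\{x\in R^n\mid|h(x)|\leq qT^{1/2}\}$. Now (a)
follows from Lemma \ref{lem:small} and (\ref{eq:T}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) We may assume that $\|f\|\leq1$ and $\sigma(f)>2\eps$. Fix a
rational $c$ with $\sigma(f)-2\eps<c<\sigma(f)-\eps$, and an integer
$d>\max\{p,(n+1)/\eps\}$. Write $y=\lambda u$ with $|u|=1$; we may
assume that $\delta=1/|\lambda|$ is small. Let $\varpi\in K$ have
largest norm subject to $|\varpi|^d\leq\delta$, and put
$P_{u,a}=(f_{u,a})_{<d}$. Then
\begin{equation}\label{eq:local}
|E_f(y)|\leq\sum_{a}\Bigl|\int_{\varpi R^n}
\psi(\lambda P_{u,a}(x))|dx|\Bigr|,
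\end{equation}
where $a$ runs over the $|\varpi|^{-n}\ll\delta^{-\eps}$
representatives of $R^n/\varpi R^n$.

Apply Proposition \ref{prop:box} to each $P_{u,a}(\varpi x)$, and
multiply the boxes by $\varpi$. In total we get
$\ll\delta^{-2\eps}$ boxes of bounded degree, and the uncovered sets
contribute $\ll\delta$ to (\ref{eq:local}). Let $B=\Phi(R^n)$ be one
of the boxes for $P=P_{u,a}$, put $F=\lambda P\circ\Phi$, and suppose
that $\int_{R^n}\psi(F)|dw|\neq0$. We show that
$\vol(B)\ll\delta^{\kappa c}$, which proves (i) with $4\eps$ in place
of $\eps$. Note that $\nabla F$ is steady, that $\|\Phi\|$ and
$\|P\circ\Phi\|$ are at most $|\varpi|$, and that the $P_{u,a}$ with
$|u|=1$ and $a\in R^n$ form a compact set.

In characteristic zero, $\|F-F(0)\|\ll\|\nabla F\|$ because $F$ has
bounded degree. On each ball of a small fixed radius, rescaled to
$R^n$, the linear part of $F$ therefore dominates the higher terms.
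As in Lemma \ref{lem:vanish}, the integral would vanish if
$\|\nabla F\|$ were large. So $h=P-P(\Phi(0))$ satisfies
$\|h\circ\Phi\|\ll\delta$. By (\ref{eq:trunc}), $\lct(P)\geq c$, and
Proposition \ref{prop:vol} gives $\vol(B)\ll\delta^c$.

In characteristic $p$, choose $\zeta\in\bar K$ with
$|\zeta|^p=q\delta^{\kappa}$. Lemma \ref{lem:vanish} gives
$\|\nabla(P\circ\Phi)\|\leq|\zeta|^p$. So the coefficients of
$P\circ\Phi$ with exponent outside $p\N^n$ have norm at most
$|\zeta|^p$. The remaining terms add up to $-W^p$, where
$W\in\bar K[w]$ and $\|W\|\leq|\varpi|^{1/p}$. Put
\[
h(x,z)=P(x)+z^p,\qquad
\tilde\Phi(w,w_0)=(\Phi(w),W(w)+\zeta w_0).
\]
Then $\|h\circ\tilde\Phi\|\leq|\zeta|^p$, and $\|\tilde\Phi\|$ tends
to $0$ with $\delta$. By (\ref{eq:trunc}), $\lct(h)\geq c+1/p$. So
Proposition \ref{prop:vol} gives
\[
|\zeta|\vol(B)=|\det\tilde\Phi'(0)|\ll|\zeta|^{pc+1},
\]
that is, $\vol(B)\ll\delta^{\kappa c}$.

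\medskip
(ii) We treat characteristic $p$. In characteristic zero one omits
$z$, $\chi$ and the terms $1/p$. Choose $g=f_{u,a}+z^p$, a divisor
$E$ with center the origin, and a positive integer
$M\leq\ord_E(g)$, such that $A_E/M<\sigma'+1/p$. Take a birational
model on which $E$ lies, and a general point of $E$. After replacing
$K$ by a finite extension, all of these are defined over $K$. In
local coordinates $w$ at this point with $E=\{w_1=0\}$, the Jacobian
of the map to $\A^{n+1}$ is a unit times $w_1^{A_E-1}$, and
$|g|\ll|w_1|^M$. The map is injective outside a null set. Hence, for
small $\delta\in|K^\times|$,
\[
V(\delta):=\vol\{(x,z)\in R^{n+1}\mid|g|\leq\delta\}
\gg\delta^{A_E/M}.
\]

On the other hand, put $\chi(\lambda)=\int_R\psi(\lambda z^p)|dz|$,
which is $0$ or $1$. By orthogonality of characters, for $T\geq1$ in
$|K^\times|$,
\[
\int_{|\lambda|\leq T}\chi(\lambda)|d\lambda|\leq T^{1-1/p},\qquad
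V(\delta)\leq\delta\int_{|\lambda|\leq1/\delta}
|E_f(\lambda u)|\chi(\lambda)|d\lambda|.
\]
Suppose that $E_f(y)\ll|y|^{-\sigma'}$. Summing over the values of
$|\lambda|$ and using $\sigma'<\kappa$, we find
$V(\delta)\ll\delta^{\sigma'+1/p}$, a contradiction.
\end{proof}

\begin{remark}
It is asked in \cite[\S5.1]{C04} whether
$\int_{K^n}\phi(x)\psi(y\cdot f(x))|dx|$ has power decay when $f$ is
entire, $f(K^n)$ has an interior point, and $\phi$ is an integrable
constructible function. The answer is negative. Over $\Q_p$ take
\[
f(x)=\prod_{k\geq1}(1-p^kx)^k,\qquad\phi(x)=\min\{1,|x|^{-2}\}.
\]
Since $f$ has a zero of each order $k$, the integral of $\phi$ over
$\{|f|\leq\delta\}$ is $\gg_k\delta^{1/k}$ for small $\delta$. Decay
with an exponent $\alpha\in(-1,0)$ would make it
$\ll\delta^{-\alpha}$, by orthogonality as above.
\end{remark}

\subsection{}
The following question remains open. In characteristic $p$, does
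$E_f(y)\ll|y|^{\eps-\sigma(f)}$ hold for all $f$ and all $\eps>0$?
The factor $1-1/p$ enters our proof only through Lemma
\ref{lem:vanish}. When $\|\nabla F\|$ is smaller than $\|F\|^{1/p}$,
the Cartier transforms of the $p$-th power terms of $F$ can cancel
its linear part.

\section{Mappings of finite type}
In this section $K$ has characteristic $p$. We prove Theorem
\ref{thm:C} by a descent in the manner of Hua \cite{Hua}, reducing
the phase again at every step.

\begin{lemma}\label{lem:tube}
Let $h\in K[x]$ have degree $\leq d$, and let $0\neq\rho\in R$. The
set of $a\in R^n$ for which $h(a+\rho w)$ is not steady has measure
at most $C|\rho|$, where $C$ depends only on $K,n,d$.
\end{lemma}
\begin{proof}
Fix a finite set $V\subset R^n\setminus\{0\}$ and $c\in(0,1]$ such
that $\max_{v\in V}|Q(v)|\geq c\|Q\|$ for all polynomials $Q$ of
degree $\leq d$. For $a$ as in the statement, $h(a+w)$ has a nonzero
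homogeneous part $Q$ of some degree $j\geq1$ with
$|\rho|^j\|Q\|\geq|h(a)|$. So, for some $v\in V$, the polynomial
$h(a+sv)$ is nonzero and has a root $s\in\bar K$ with
$|s|\leq|\rho|/c$. On a line parallel to $v$ on which $h$ is not
identically zero, there are at most $d$ roots. Now apply Fubini's
theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\eps<1$ and fix $d>2m$. Consider the polynomials $F$ of degree
$\leq d$ such that $\|F\|=\|\nabla F\|$ and $\nabla F$ has leading
degree $\leq m-1$. Let $I(T)$ be the supremum of
$|\int_{R^n}\psi(F)|dx||$ over those with $\|F\|\geq T$.

For such $F$ and for $0<|\rho|<1$, put $F_a(w)=F(a+\rho w)$. Then
$\nabla F_a$ has norm at least $|\rho|^m\|F\|$ and leading degree
$\leq m-1$. If $T$ is large in terms of $\rho$, then
$|\rho|^m\|F\|>q\|F\|^{1/p}$. By (\ref{eq:flat}), $F_a^\flat$ is then
again in our class, with norm at least $|\rho|^mT$. By Lemma
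\ref{lem:vanish}, the ball $a+\rho R^n$ contributes nothing if all
the $(\partial_iF)(a+\rho w)$ are steady. Lemma \ref{lem:tube}
therefore gives
\[
I(T)\leq nC|\rho|\,I(|\rho|^mT)\quad\mbox{for large }T.
\]
Fix $\rho$ with $nC\leq|\rho|^{-\eps}$. Iterating, we get
$I(T)\ll T^{-(1-\eps)/m}$.

Now assume that $\|f\|\leq1$, and use (\ref{eq:local}) with the
present $d$. By compactness, the part of degree $<m$ of
$\nabla f_{u,a}$ has norm $\gg1$ for $|u|=1$. So for large $\lambda$
the gradient of $F=\lambda P_{u,a}(\varpi x)$ has leading degree
$\leq m-1$ and norm $\gg|\lambda|^{1-m/d}$. Since $1-m/d>1/p$, the
same holds for $F^\flat$, by (\ref{eq:flat}). Hence
$E_f(y)\ll|y|^{-(1-m/d)(1-\eps)/m}$. It remains to take $d$ large and
$\eps$ small.
\end{proof}

\begin{remark}
By compactness, Theorem \ref{thm:C} applies with some $m$ exactly
when $df_1,\ldots,df_r$ are linearly independent over $K$. If the
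$f_j$ are moreover polynomials, one can take for $m$ their largest
total degree.

Suppose that $n=1$ and that the least admissible $m$ is at least $2$.
In suitable formal coordinates over $\bar K$, the series
$f_{u,a}+z^p$ becomes $x^k+z^p$, where $k-1$ is the order of
$f'_{u,a}$ and $p\nmid k$. Its threshold is $\min\{1,1/k+1/p\}$, so
$\sigma(f)=1/m$. Thus for curves the question above has a positive
answer.
\end{remark}

\end{document}
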